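\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cone}{\widehat{\Omega}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\dd}{d_\Omega}
\newcommand{\core}{\mathrm{cor}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{obs}[prop]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\title{Maximal entropy in convex projective geometry\\ by counting orbit segments}
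\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blayac proved that the geodesic flow in the compact convex core of a non-elementary rank-one convex projective manifold has a unique measure of maximal entropy, and that this measure is mixing. We give a short, self-contained proof, in which a pigeonhole argument on the Cartesian square of the flow replaces the theory of Patterson--Sullivan densities. The proof also covers naively convex cocompact actions.
\end{abstract}

\tableofcontents

\section{Introduction}

By classical work of Bowen and Margulis, the geodesic flow of a closed negatively curved manifold has exactly one measure of maximal entropy. Knieper \cite{Kni} extended this to rank-one manifolds of non-positive curvature, where uniform hyperbolicity fails, and Babillot \cite{Bab} showed that the measure is still mixing.

A similar picture holds for \emph{convex projective manifolds}. These are the quotients $M=\Omega/\Gamma$, where $\Omega$ is a properly convex open subset of a real projective space $\mathrm P(V)$, and $\Gamma$ is a discrete subgroup of the group $\Aut(\Omega)$ of projective transformations preserving $\Omega$. We allow torsion in $\Gamma$. Moving along projective lines, at unit speed for the Hilbert metric, defines the geodesic flow $(\phi_t)_{t\in\R}$ on $T^1M=T^1\Omega/\Gamma$. For compact $M$, Benoist \cite{Ben04} showed that this flow is Anosov exactly when $\Omega$ is strictly convex. Without strict convexity, Bray \cite{Bra} constructed an ergodic measure of maximal entropy in dimension three, and Blayac \cite{Bla21} proved uniqueness and mixing in all dimensions under a rank-one assumption. The purpose of this article is to give a simpler proof of Blayac's theorem.

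\subsection{Rank-one convex projective manifolds}

A point of $\partial\Omega$ is \emph{smooth} if $\Omega$ has only one supporting hyperplane there. It is \emph{strongly extremal} if it lies on no non-trivial segment of $\partial\Omega$. By a \emph{line} of $\Omega$ we mean a non-empty intersection of $\Omega$ with a projective line.

\begin{defi}[Islam \cite{Isl}]
An element of $\Gamma$ is \emph{rank-one} if it has infinite order and preserves a line of $\Omega$ whose two endpoints are smooth and strongly extremal. One calls $M$ \emph{rank-one} if $\Gamma$ has such an element, and \emph{non-elementary} if no finite-index subgroup of $\Gamma$ is isomorphic to $\Z$.
\end{defi}

Let $\CC^{\core}$ be the convex hull in $\Omega$ of all accumulation points of all $\Gamma$-orbits of $\Omega$. In the terminology of Danciger--Gu\'eritaud--Kassel \cite{DGK}, the action of $\Gamma$ is \emph{convex cocompact} if the \emph{convex core} $\CC^{\core}/\Gamma$ is non-empty and compact. The vectors whose whole geodesic stays in the convex core then form a compact invariant set $T^1M_{\core}\subset T^1M$.

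\subsection{The measure of maximal entropy}

\begin{thm}[{Blayac \cite[Th.\,1.3]{Bla21}}]\label{thm:main}
Let $\Omega\subset\mathrm P(V)$ be a properly convex open set and $\Gamma\subset\Aut(\Omega)$ a discrete subgroup acting convex cocompactly, with $M=\Omega/\Gamma$ rank-one and non-elementary. Then the geodesic flow on $T^1M_{\core}$ has exactly one invariant probability measure of maximal entropy, and this measure is mixing.
\end{thm}

We obtain uniqueness and mixing together from the next statement. It only asks for some cocompact convex subset, that is, for a \emph{naively} convex cocompact action.

\begin{thm}\label{thm:square}
Let $\Omega\subset\mathrm P(V)$ be a properly convex open set and $\Gamma\subset\Aut(\Omega)$ a discrete subgroup, with $M=\Omega/\Gamma$ rank-one and non-elementary. Let $\CC$ be a non-empty, closed, convex, $\Gamma$-invariant subset of $\Omega$ with compact quotient. Let $X\subset T^1M$ be the set of vectors whose geodesic stays in $\CC/\Gamma$. Then the flow $(\phi_t\times\phi_t)_t$ on $Y=X\times X$ has finite topological entropy and exactly one measure of maximal entropy.
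\end{thm}

\subsection{The steps of the proof}

Let $h$ be the topological entropy of $Y$, and let $g\in\Gamma$ be a rank-one element.
\begin{enumerate}
\item Any past can be glued to any future with bounded error. Hence $Y$ has at most $Ce^{hn}$ distinguishable orbit segments of length $n$, while a set charged by a measure of maximal entropy has at least $ce^{hn}$.
\item Take two such sets, and let $G$ consist of gluings of the pasts of the first to the futures of the second. Each position of the gluing time yields $c^2e^{hn}$ segments, so two different positions must yield nearly the same segment. This recurrence property of $G$ (Proposition~\ref{prop:rec}) drives the rest of the proof.
\item Recurrence at a large scale shows that the support of any measure of maximal entropy contains a pair of vectors tangent to the axis of $g$.
\item Recurrence at a small scale shows that two ergodic measures of maximal entropy are equal as soon as a heteroclinic orbit goes from one support to the other.
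\item So these measures differ only by a time shift in one factor. The orbits homoclinic to the axis of $g$ show that such a shift changes nothing.
\end{enumerate}
Step (4) works at every vector, because a line of $\Omega$ depends continuously on its endpoints. We therefore never have to separate regular geodesics from singular ones. Smoothness and strong extremality are used only at the two fixed points of $g$ and at their translates.

\subsection{Earlier work}

The only previous proof of Theorem~\ref{thm:main} that we know of is the one in \cite{Bla21}, which adapts Knieper \cite{Kni} and Roblin \cite{Rob}. It builds conformal densities on the horoboundary and proves several Shadow lemmas and a Hopf--Tsuji--Sullivan--Roblin dichotomy. It shows that almost every boundary point is smooth and strongly extremal, runs Babillot's argument with a non-arithmeticity result from \cite{BZ}, and concludes by estimating the measure of dynamical balls. We use none of these results. Our only inputs are standard entropy theory, Birkhoff's theorem, and the lemmas of \v Svarc--Milnor and Selberg. On the other hand, we do not recover the further results of \cite{Bla21}, such as the description of the measure on the boundary or the counting of closed geodesics.

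Several ideas below are borrowed. Moving the gluing time to contradict an exponential upper bound is Pavlov's method for subshifts and expansive maps \cite{Pav16,Pav19}. The closest statement is the uniqueness criterion in \cite[\S3]{Pav22}. The estimates of Step (1) are of a type familiar from Bowen \cite{Bow74} and Climenhaga--Thompson \cite{ClT}. Gluing with bounded error appears in \cite{CKW}, and in Yang's extension lemma for contracting elements \cite{Yan}. Deducing mixing properties from uniqueness on the square is due to Ledrappier \cite{Led}, and Call--Thompson \cite{CaT} carried it out for Riemannian rank-one geodesic flows. Lemma~\ref{lem:lags} plays the role of the non-arithmeticity results of \cite{Ben00,Bla20,BZ}. What we add is the recurrence principle and its use at two scales, which removes the need for expansivity, for specification at small scales, and for an entropy gap on the singular set.

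\paragraph{Organisation of the paper}
Section~\ref{sec:rem} fixes notation and lists the facts on entropy that we use. Section~\ref{sec:geo} contains all the projective geometry. Steps (1) and (2) occupy Section~\ref{sec:count}. In Section~\ref{sec:mme} we carry out Steps (3) to (5) and prove both theorems.

\section{Reminders}\label{sec:rem}

\subsection{The Hilbert metric and the geodesic flow}

Let $\cone\subset V$ be an open convex cone projecting onto $\Omega$. Let $\cone^*$ be the set of non-zero linear forms that are positive on $\cone$. This set is convex, and compact modulo scalars. Every non-zero vector of $\partial\cone$ is annihilated by some element of $\cone^*$. The Hilbert metric is given by
\begin{equation}\label{eq:hilb}
\dd([z],[z'])=\frac12\max_{\alpha,\beta\in\cone^*}\log\frac{\alpha(z')\beta(z)}{\alpha(z)\beta(z')}\qquad(z,z'\in\cone).
\end{equation}
It is proper and $\Aut(\Omega)$-invariant, so $\Gamma$ acts properly discontinuously on $\Omega$. We lift elements of $\Gamma$ to linear maps preserving $\cone$.

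For $v\in T^1\Omega$, let $v(t)$ be the footpoint of $\phi_tv$, and let $v^\pm\in\partial\Omega$ be its limits as $t\to\pm\infty$. A vector $v$ amounts to a pair $x,y\in\partial\cone$ with $x+y\in\cone$, up to a common positive factor. We write $v=\langle x,y\rangle$, and then
\[
v^-=[x],\qquad v^+=[y],\qquad v(t)=[e^{-t}x+e^ty],\qquad \phi_tv=\langle e^{-2t}x,y\rangle .
\]

\begin{defi}
Let $a,b,u\in T^1\Omega$. We say that $u$ \emph{joins} $a$ to $b$ if $u^-=a^-$ and $u^+=b^+$. It \emph{strongly joins} $a$ to $b$ if, in addition, $\dd(u(-t),a(-t))$ and $\dd(u(t),b(t))$ tend to $0$ as $t\to+\infty$.
\end{defi}

\subsection{Entropy}

All measures are Borel probability measures, and all partitions are finite and Borel. The entropies $h_\mu$ and $\htop$ of a flow are those of its time-one map. We set $\PP^{(k)}=\bigvee_{i=0}^{k-1}\phi_{-i}\PP$. For the first four points below, see \cite[Ch.\,4, 7 \& 8]{Wal}; for the last one, see \cite{LW}.

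\begin{fact}\label{fact:ent}
Let $(\phi_t)_t$ be a continuous flow on a compact metric space $Z$, and $\mu$ an invariant measure.
\begin{enumerate}
\item The map $\mu\mapsto h_\mu$ is affine, its supremum is $\htop(Z)$, and $h_\mu(\phi_n)=nh_\mu$ for $n\geq1$.
\item\label{ent:prod} An invariant measure on $Z\times Z$ with marginals $\mu,\mu'$ has entropy at most $h_\mu+h_{\mu'}$, with equality for $\mu\times\mu'$. In particular $\htop(Z\times Z)=2\htop(Z)$.
\item\label{ent:cond} For any partition $\PP$ and $k\geq1$, we have $H_\mu\big(\PP^{(k)}\,\big|\,\bigvee_{i\geq k}\phi_{-i}\PP\big)=k\,h_\mu(\phi_1,\PP)$. Moreover $h_\mu(\phi_1,\PP)=\inf_k H_\mu(\PP^{(k)})/k$.
\item\label{ent:small} Given a partition $\QQ$ and $\eta>0$, we have $H_\mu(\QQ\,|\,\RR)\leq\eta$ for every partition $\RR$ of small enough diameter. There are partitions of arbitrarily small diameter whose elements have $\mu$-null boundary. Hence $h_\mu$ can be computed using only partitions with $\mu$-null boundaries.
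\item\label{ent:finite} If a finite group $F$ acts continuously on $Z$ and commutes with the flow, then every invariant measure on $Z/F$ is the image of one on $Z$, and taking images preserves entropy.
\end{enumerate}
\end{fact}

\section{Preparatory results on lines}\label{sec:geo}

From now on $\Omega$, $\Gamma$, $\CC$, $X$ and $Y$ are as in Theorem~\ref{thm:square}. The preimage $\tX\subset T^1\Omega$ of $X$ is the closed set of vectors with both endpoints in the closure $\overline\CC\subset\mathrm P(V)$. The action of $\Gamma$ on $\tX$ is cocompact.

\subsection{The distance between two lines}

The first point of the next lemma is due to Crampon \cite[Lem.\,8.3]{Cra}, see also \cite[App.\,A]{Bla20}. The other two are also known \cite{Bla20}. One computation gives all three.

\begin{lemma}\label{lem:dist}
Let $v=\langle x,y\rangle$ and $w=\langle x',y'\rangle$, and set $D(t)=\dd(v(t),w(t))$.
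\begin{enumerate}
\item\label{d:conv} $D(s)\leq D(r)+D(t)$ whenever $r\leq s\leq t$.
\item\label{d:mono} If $v^+=w^+$, then $D$ is non-increasing.
\item\label{d:zero} Suppose that $y=y'$, that $[y]$ is smooth, and that $y^*(x)=y^*(x')$, where $y^*\in\cone^*$ vanishes at $y$. Then $D(t)\to0$ as $t\to+\infty$.
\end{enumerate}
The statements obtained by reversing time hold as well.
\end{lemma}

\begin{proof}
For $\alpha\in\cone^*$, set
\[
\rho_\alpha(t)=\log\frac{\alpha(x')+e^{2t}\alpha(y')}{\alpha(x)+e^{2t}\alpha(y)}.
\]
By \eqref{eq:hilb}, the set $I(t)=\{\rho_\alpha(t):\alpha\in\cone^*\}$ is a compact interval of length $2D(t)$. The derivative of $\rho_\alpha$ has the sign of $\Delta(\alpha)=\alpha(x)\alpha(y')-\alpha(x')\alpha(y)$, so $\rho_\alpha$ is monotone.

(1) We have $\Delta(\alpha)\leq0$ if $\alpha(x)=0$, and $\Delta(\alpha)\geq0$ if $\alpha(y)=0$. As $\cone^*$ is connected, $\Delta$ has a zero, so some $\rho_\alpha$ is constant. Thus $I(r)\cup I(t)$ is an interval, and by monotonicity it contains $I(s)$.

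(2) Rescale so that $y=y'$. Each $\rho_\alpha$ is then either constant or monotone with limit $0$ at $+\infty$. By connectedness again, some $\alpha$ satisfies $\alpha(x)=\alpha(x')$, so $0\in I(t)$ for all $t$. Hence the intervals $I(t)$ are nested and decreasing.

(3) If $\alpha(y)>0$, then $|\rho_\alpha|$ decreases to $0$. Otherwise $\alpha$ is proportional to $y^*$, and $\rho_\alpha=0$. By Dini's theorem the convergence is uniform in $\alpha$.
\end{proof}

\begin{obs}\label{obs}
\begin{enumerate}
\item\label{o:open} Let $a,b,u\in\tX$ be such that $u$ joins $a$ to $b$, and let $U\subset\tX$ be a neighbourhood of $u$. If $a',b'\in\tX$ are close enough to $a,b$, then some vector of $U$ joins $a'$ to $b'$.
\item\label{o:ext} Let $p_n,q_n\in\Omega$ be such that $\dd(p_n,q_n)$ is bounded. If $p_n$ tends to a strongly extremal point $\xi$, then so does $q_n$.
\end{enumerate}
\end{obs}

\begin{proof}
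The first point holds because the condition $x+y\in\cone$ is open. For the second, suppose that a subsequence of $q_n$ tends to $\eta\neq\xi$. Then $[\xi,\eta]$ meets $\Omega$, so along this subsequence there are points $z_n\in[p_n,q_n]$ converging in $\Omega$. This gives $\dd(p_n,q_n)\geq\dd(p_n,z_n)\to\infty$, a contradiction.
\end{proof}

\subsection{A rank-one element}\label{ssec:g}

Fix a rank-one element $g\in\Gamma$. Having infinite order, it fixes no point of $\Omega$, so it translates its invariant line, which we call the \emph{axis}. Choose $v_0=\langle x,y\rangle$ tangent to the axis, with $gv_0=\phi_\ell v_0$ and $\ell>0$. Write $g^\pm=v_0^\pm$, and lift $g$ so that $gx=e^{-\ell}x$ and $gy=e^{\ell}y$. For $p\in\CC$, Observation~\ref{obs}.\ref{o:ext} gives $g^{\pm n}p\to g^\pm$. Hence $v_0\in\tX$.

Let $x^*,y^*\in\cone^*$ vanish at $x$ and $y$ respectively, normalised by $x^*(y)=y^*(x)=1$. By strong extremality, $g^-$ is the only point of $\overline\Omega$ where $x^*$ vanishes, and $g^+$ is the only one where $y^*$ vanishes.

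\begin{lemma}\label{lem:g}
\begin{enumerate}
\item\label{g:ns} For $\xi\in\partial\Omega\smallsetminus\{g^\mp\}$, we have $g^{\pm n}\xi\to g^\pm$ as $n\to+\infty$.
\item\label{g:inf} The orbits $\Gamma g^+$ and $\Gamma g^-$ are infinite.
\item\label{g:vis} For all $\xi,\eta\in\partial\Omega$, there is $\gamma\in\Gamma$ such that $[\xi,\gamma\eta]$ meets $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) it is enough, by symmetry, to treat $g^+$.

(1) Write $\xi=[z]$ with $x^*(z)=1$, and let $u=\langle x,z\rangle$. By Lemma~\ref{lem:dist}.\ref{d:zero}, $\dd(u(t),v_0(t))\to0$ as $t\to-\infty$. Hence $g^n\phi_{-n\ell}u\to v_0$, and so $g^n\xi\to g^+$.

(2) Let $\gamma\in\Gamma$ fix $g^+$, and set $o=v_0(0)$. Lemma~\ref{lem:dist}.\ref{d:mono} gives $\dd(\gamma g^no,g^no)\leq\dd(\gamma o,o)$ for $n\geq0$. So the elements $g^{-n}\gamma g^n$, $n\geq0$, form a finite set, and $\gamma$ commutes with some $g^k$, $k\geq1$. Then $\gamma g^-$ is a fixed point of $g^k$ other than $g^+$, so it equals $g^-$ by (1). Thus the stabiliser of $g^+$ acts on the axis. This action is proper, so $\langle g\rangle$ has finite index in the stabiliser. As $M$ is non-elementary, the stabiliser has infinite index in $\Gamma$.

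(3) By (2), the orbit $\Gamma\eta$ is not $\{g^-\}$. By (1), its closure contains $g^+$, hence all of $\Gamma g^+$, hence a strongly extremal point $\zeta\neq\xi$. The segment $[\xi,\zeta]$ meets $\Omega$, and this is an open condition on $\zeta$.
\end{proof}

\subsection{Gluing with bounded error}

\begin{lemma}\label{lem:glue}
There is $R_0>0$ such that, for all $a,b\in\tX$, one can find $u\in\tX$ and $\gamma\in\Gamma$ with
\[
\dd(u(t),a(t))\leq R_0\ \text{ for } t\leq0,\qquad \dd(u(t),\gamma b(t))\leq R_0\ \text{ for } t\geq0 .
\]
\end{lemma}

\begin{proof}
We may assume that $a$ and $b$ lie in a fixed compact set. By Lemma~\ref{lem:g}.\ref{g:vis}, there are $\gamma\in\Gamma$ and $u\in\tX$ such that $u$ joins $a$ to $\gamma b$. By Observation~\ref{obs}.\ref{o:open}, the same $\gamma$ works for all nearby pairs, with joining vectors close to $u$. By compactness, we can therefore choose $\gamma$ and $u$ so that the two distances at time $0$ are bounded independently of $(a,b)$. Lemma~\ref{lem:dist}.\ref{d:mono} extends the bound to the two half-lines.
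\end{proof}

\subsection{Orbits homoclinic to the axis}

Call $\tau\in\R$ a \emph{lag} if some $u\in\tX$ strongly joins $v_0$ to $\gamma\phi_\tau v_0$ for some $\gamma\in\Gamma$.

\begin{lemma}\label{lem:lags}
The lags generate a dense subgroup of $\R$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, set $P(\gamma)=x^*(\gamma y)\,y^*(\gamma^{-1}x)$. We claim that if $P(\gamma)>0$, then $\tau=-\frac12\log P(\gamma)$ is a lag. Indeed $\gamma g^+\neq g^-$ in this case, so $u=\langle x,\gamma y/x^*(\gamma y)\rangle$ is a vector of $\tX$. Apply Lemma~\ref{lem:dist}.\ref{d:zero} in negative time to $u$ and $v_0$, and in positive time to
\[
\gamma^{-1}u=\langle x^*(\gamma y)\,\gamma^{-1}x,\ y\rangle\quad\text{and}\quad\phi_\tau v_0=\langle P(\gamma)x,\ y\rangle .
\]
This shows that $u$ strongly joins $v_0$ to $\gamma\phi_\tau v_0$, which proves the claim.

By Lemma~\ref{lem:g}.\ref{g:inf}, we can choose $\gamma_1,\gamma_2\in\Gamma$ such that neither $z=\gamma_2y$ nor $z'=\gamma_1^{-1}x$ represents $g^+$ or $g^-$. The forms $\psi=x^*\circ\gamma_1$ and $\psi'=y^*\circ\gamma_2^{-1}$ are then positive at $x$ and at $y$. For $n\in\Z$, set
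\[
p_n=P(\gamma_1g^n\gamma_2)=\psi(g^nz)\,\psi'(g^{-n}z').
\]
As $n\to\pm\infty$, Lemma~\ref{lem:g}.\ref{g:ns} gives $[g^nz]\to g^\pm$ and $[g^{-n}z']\to g^\mp$. Since $gx=e^{-\ell}x$ and $gy=e^\ell y$, it follows that $p_n>0$ for large $|n|$, and that
\begin{equation}\label{eq:ratio}
p_{n+1}/p_n\longrightarrow e^{\pm2\ell}\qquad\text{as } n\to\pm\infty .
\end{equation}

Suppose that the lags generate a discrete group. This group contains $\frac12\log(p_{n+1}/p_n)$ for large $n$, so $p_{n+1}=e^{2\ell}p_n$ for all $n$ beyond some $n_0$. Now $p_{n+1}-e^{2\ell}p_n$ is the value of a fixed linear form on $T^n(z\otimes z')$, where $T=g\otimes g^{-1}$ acts on $V\otimes V$. The span of these vectors for $n\geq n_0$ is mapped into itself by the invertible map $T$, hence onto itself. So it contains $T^n(z\otimes z')$ for every $n\in\Z$. Thus $p_{n+1}=e^{2\ell}p_n$ for every $n\in\Z$, which contradicts \eqref{eq:ratio} at $-\infty$.
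\end{proof}

\section{Counting orbit segments}\label{sec:count}

In this section $\Gamma$ is assumed torsion-free. We work on $Y=\tY/\Gamma^2$, where $\tY=\tX\times\tX$, and we denote the diagonal flow by $(\phi_t)_t$ again. Footpoints, endpoints and joining are understood coordinatewise, and $\dd$ also denotes the maximum metric on $\Omega^2$. We set $h=\htop(Y)$.

\subsection{Dynamical metrics}

For an interval $J\subset\R$ and $v,w\in\tY$, set $d_J(v,w)=\sup_{t\in J}\dd(v(t),w(t))$. For $v,w\in Y$, define $d_J(v,w)$ by minimising over lifts. These functions satisfy the triangle inequality and increase with $J$. We have $d_J(\phi_tv,\phi_tw)=d_{J+t}(v,w)$, and extending $J$ by a length $L$ adds at most $2L$ to $d_J$. If $J$ is compact and not a point, then $d_J$ is a metric defining the topology of $Y$. We write $d=d_{[0,1]}$.

Fix $\epsilon_0>0$ such that every non-trivial element of $\Gamma$ moves every point of $\CC$ by more than $2\epsilon_0$. For $\epsilon\leq\epsilon_0$ and any integer $n\geq1$,
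\begin{equation}\label{eq:bowen}
d_{[0,n]}(v,w)\leq\epsilon\iff d(\phi_iv,\phi_iw)\leq\epsilon\ \text{ for } i=0,\dots,n-1 .
\end{equation}
Indeed, once a lift of $v$ is fixed, the lifts of $w$ that are $\epsilon$-close to it on two adjacent unit intervals must coincide.

For $E\subset Y$ and $J$ compact, let $N(E,J,\epsilon)$ be the largest cardinality of a subset of $E$ whose points are at mutual $d_J$-distance greater than $\epsilon$. Then $E$ is covered by $N(E,J,\epsilon)$ closed $d_J$-balls of radius $\epsilon$. The next lemma says that the choice of scale only affects constants.

\begin{lemma}\label{lem:scale}
For all $\epsilon,R>0$ there is $K\geq1$ such that, for every compact interval $J$, each closed $d_J$-ball of radius $R$ in $Y$ is covered by $K$ compact sets of $d_J$-diameter at most $\epsilon$. Consequently $N(E,J,\epsilon)\leq K\,N(E,J,R)$ for all $E\subset Y$.
\end{lemma}

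\begin{proof}
It is enough to cover a ball of $\tY$. By cocompactness, each ball of radius $R$ in $\CC^2$ is covered by a bounded number $K_0$ of closed balls of radius $\epsilon/4$. If $J=[s,t]$, sort the vectors $w$ according to the small balls containing $w(s)$ and $w(t)$. This gives $K_0^2$ classes, each of $d_J$-diameter at most $\epsilon$ by Lemma~\ref{lem:dist}.\ref{d:conv}.
\end{proof}

\subsection{The upper bound}

For $a,b,u\in Y$, we call $u$ an \emph{$R$-gluing} of $(a,b)$ if $d_{(-\infty,0]}(u,a)\leq R$ and $d_{[0,\infty)}(u,b)\leq R$. By Lemma~\ref{lem:glue}, applied in each factor, every pair has an $R_0$-gluing.

Let $A,B,G\subset Y$, and suppose that every pair in $A\times B$ has an $R$-gluing in $G$. Then for $s,t>0$,
\begin{equation}\label{eq:glue}
N(G,[-s,t],\epsilon)\ \geq\ N(A,[-s,0],2R+\epsilon)\cdot N(B,[0,t],2R+\epsilon).
\end{equation}
Indeed, if gluings of $(a,b)$ and $(a',b')$ are $\epsilon$-close for $d_{[-s,t]}$, then $d_{[-s,0]}(a,a')$ and $d_{[0,t]}(b,b')$ are at most $2R+\epsilon$.

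\begin{lemma}\label{lem:upper}
The entropy $h$ is finite. For each $\epsilon>0$, there is $C\geq1$ such that $N(Y,[0,n],\epsilon)\leq Ce^{hn}$ for all integers $n\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scale}, the exponential growth rate of $N_n=N(Y,[0,n],\epsilon)$ does not depend on $\epsilon$. By \eqref{eq:bowen}, this rate is finite and equal to $h$. Apply \eqref{eq:glue} with $A=B=G=Y$. Together with Lemma~\ref{lem:scale}, it gives $N_mN_n\leq K^2N_{m+n}$ for some constant $K$. So $\log(N_n/K^2)$ is superadditive, and it is at most $hn$ by Fekete's lemma.
\end{proof}

\subsection{The lower bound}

The next lemma is a case of Bowen's theorem on entropy-expansive maps \cite{Bow72}. Here it has a short direct proof.

\begin{lemma}\label{lem:gen}
Let $n\geq1$ be an integer and $\PP$ a partition of $Y$ of $d_{[0,n]}$-diameter at most $\epsilon_0$. Then $h_\mu(\phi_n,\PP)=nh_\mu$ for every invariant measure $\mu$.

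The measures of maximal entropy on $Y$ form a non-empty set, which is the closed convex hull of its ergodic elements.
\end{lemma}

\begin{proof}
Fix a partition $\QQ$ and $\eta>0$. By Fact~\ref{fact:ent}.\ref{ent:small}, there is $\epsilon>0$ such that $H_\mu(\QQ\,|\,\RR)\leq\eta$ whenever $\RR$ has $d$-diameter at most $\epsilon$. Set $\PP_k=\bigvee_{i=0}^{k-1}\phi_{-in}\PP$, and define $\QQ_k$ likewise. By \eqref{eq:bowen}, $\PP_k$ has $d_{[0,kn]}$-diameter at most $\epsilon_0$. By Lemma~\ref{lem:scale}, cutting each of its elements into at most $K$ pieces gives a partition $\RR$ of $d_{[0,kn]}$-diameter at most $\epsilon$, with $K$ independent of $k$. Hence
\[
H_\mu(\QQ_k)\leq H_\mu(\RR)+\sum_{i=0}^{k-1}H_\mu(\QQ\,|\,\phi_{in}\RR)\leq H_\mu(\PP_k)+\log K+k\eta .
\]
So $h_\mu(\phi_n,\QQ)\leq h_\mu(\phi_n,\PP)+\eta$, and the first assertion follows.

Now take $n=1$ and $\PP$ with $\mu$-null boundaries. The function $\nu\mapsto h_\nu=\inf_kH_\nu(\PP^{(k)})/k$ is an infimum of functions that are continuous at $\mu$. Entropy is therefore upper semi-continuous. As it is affine, its maxima form a non-empty compact face of the convex set of invariant measures. We conclude by the Krein--Milman theorem.
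\end{proof}

\begin{lemma}\label{lem:lower}
Let $\mu$ be a measure of maximal entropy on $Y$, let $A$ be a Borel set with $\mu(A)>0$, and let $R>0$. Then there is $c>0$ such that $N(A,J,R)\geq ce^{hn}$ for every compact interval $J$ of integer length $n\geq1$.
\end{lemma}

\begin{proof}
Our constant will depend on $A$ only through $p=\mu(A)$, so we may assume that $J=[0,n]$. By Lemma~\ref{lem:scale}, we may also assume that $R=\epsilon_0/2$. Cut $A$ into at most $N=N(A,J,R)$ Borel pieces of $d_J$-diameter at most $\epsilon_0$. By Lemma~\ref{lem:upper}, we can cut $Y\smallsetminus A$ into at most $Ce^{hn}$ such pieces. For the resulting partition $\PP$, Lemma~\ref{lem:gen} gives
\[
hn\leq H_\mu(\PP)\leq\log2+p\log N+(1-p)\log(Ce^{hn}).
\]
Therefore $N\geq(2C)^{-1/p}e^{hn}$.
\end{proof}

\subsection{The recurrence principle}

We now compare the two bounds.

\begin{prop}\label{prop:rec}
Let $\mu,\nu$ be measures of maximal entropy on $Y$, and let $A,B$ be Borel sets with $\mu(A)>0$ and $\nu(B)>0$. Let $G\subset Y$ and $R>0$ be such that every pair in $A\times B$ has an $R$-gluing in $G$. Then for all $\epsilon,L>0$, there are $u,u'\in G$ and $t\geq L$ with
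\[
d_{[0,t]}(u,\phi_{-t}u')\leq\epsilon .
\]
\end{prop}

\begin{proof}
We may assume that $L$ is an integer. Let $C$ be given by Lemma~\ref{lem:upper} at scale $\epsilon$. Let $c$ be given by Lemma~\ref{lem:lower} at scale $2R+\epsilon$, for both $A$ and $B$. Choose an integer $k>C/c^2$ and set $n=(k+1)L$. For $i=1,\dots,k$, inequality \eqref{eq:glue} gives
\[
N(\phi_{-iL}G,[0,n],\epsilon)=N(G,[-iL,n-iL],\epsilon)\geq c^2e^{hn}.
\]
If the $k$ sets $\phi_{-iL}G$ were pairwise more than $\epsilon$ apart for $d_{[0,n]}$, we would get $N(Y,[0,n],\epsilon)\geq kc^2e^{hn}>Ce^{hn}$. So there are $i<j$ and $u,u'\in G$ with $d_{[0,n]}(\phi_{-iL}u,\phi_{-jL}u')\leq\epsilon$. Restricting to the interval $[iL,jL]$ gives the result, with $t=(j-i)L$.
\end{proof}

\section{The measure of maximal entropy}\label{sec:mme}

In Sections~\ref{ssec:supp} and \ref{ssec:hetero} we still assume that $\Gamma$ is torsion-free. We say that a vector of $\tY$ lies in the support of a measure on $Y$ when its projection does. For $s\in\R$, set $w_s=(v_0,\phi_sv_0)\in\tY$, where $v_0$ is the vector fixed in Section~\ref{ssec:g}.

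\subsection{The support reaches the axis}\label{ssec:supp}

\begin{prop}\label{prop:supp}
The support $\Sigma$ of any measure of maximal entropy on $Y$ contains $w_s$ for some $s\in\R$.
\end{prop}

\begin{proof}
Fix $w\in Y$ and $L>0$. We first show that some vector of $\Sigma$ is $(3R_0+1)$-close to $w$ for $d_{[-L,0]}$.

Let $a,b\in\Sigma$. Gluing $a$ to $w$ at time $-L$ gives $a'\in Y$ with $d_{(-\infty,-L]}(a',a)\leq R_0$ and $d_{[-L,\infty)}(a',w)\leq R_0$. Let $u$ be an $R_0$-gluing of $(a',b)$. Then $u$ is a $(2R_0+2L)$-gluing of $(a,b)$, and
\[
d_{[-L,0]}(u,w)\leq2R_0,\qquad d_{[0,\infty)}(u,b)\leq R_0 .
\]
Let $G$ be the set of all vectors $u$ obtained in this way. Proposition~\ref{prop:rec}, with $A=B=\Sigma$, gives $u,u'\in G$ and $t\geq L$ such that $d_{[-t,0]}(\phi_tu,u')\leq1$. If $b\in\Sigma$ is the vector used to construct $u$, then
\[
d_{[-L,0]}(\phi_tb,w)\leq d_{[t-L,t]}(b,u)+d_{[-L,0]}(\phi_tu,u')+d_{[-L,0]}(u',w)\leq3R_0+1 ,
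\]
as required.

The bound is independent of $w$ and $L$, and $\Sigma$ is invariant. So for each $n$ there is a lift $b_n\in\tY$ of a vector of $\Sigma$ with $d_{[-n,n]}(b_n,w_0)\leq3R_0+1$. A subsequence converges to a vector $b$ that lies in $\Sigma$ and stays at bounded distance from $w_0$ for all time. By Observation~\ref{obs}.\ref{o:ext}, both coordinates of $b$ have endpoints $g^-$ and $g^+$. So the orbit of $b$ contains some $w_s$.
\end{proof}

\subsection{Heteroclinic orbits between supports}\label{ssec:hetero}

\begin{prop}\label{prop:hetero}
Let $\mu,\nu$ be ergodic measures of maximal entropy on $Y$. Suppose that some vector of $\tY$ strongly joins a vector $a_0$ in the support of $\mu$ to a vector $b_0$ in the support of $\nu$. Then $\mu=\nu$.
\end{prop}

\begin{proof}
Fix a continuous function $f$ on $Y$ and $\eta>0$. Choose $\epsilon>0$ such that $f$ varies by at most $\eta$ between points at $d$-distance at most $\epsilon$. For $t>0$, write
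\[
S_t^-(v)=\frac1t\int_{-t}^0f(\phi_sv)\,ds,\qquad S_t^+(v)=\frac1t\int_0^tf(\phi_sv)\,ds .
\]

Let $u_0$ strongly join $a_0$ to $b_0$. Choose $L>0$ such that $\dd(u_0(-L),a_0(-L))$ and $\dd(u_0(L),b_0(L))$ are less than $\epsilon$. By Observation~\ref{obs}.\ref{o:open}, there are open neighbourhoods $A_0$ of $a_0$ and $B_0$ of $b_0$ such that any $a\in A_0$ is joined to any $b\in B_0$ by a vector $u$ satisfying the same two inequalities. Lemma~\ref{lem:dist}.\ref{d:mono} then gives
\begin{equation}\label{eq:shadow}
d_{(-\infty,-L]}(u,a)\leq\epsilon,\qquad d_{[L,\infty)}(u,b)\leq\epsilon .
\end{equation}

The projections of $A_0$ and $B_0$ to $Y$ have positive measure for $\mu$ and $\nu$ respectively. By Birkhoff's theorem, they contain Borel subsets $A$ and $B$, still of positive measure, such that for some $t_0$,
\[
|S_t^-(a)-\mu(f)|\leq\eta\quad\text{and}\quad|S_t^+(b)-\nu(f)|\leq\eta\qquad\text{for all } a\in A,\ b\in B,\ t\geq t_0 .
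\]
Let $G$ be the set of $u\in Y$ that satisfy \eqref{eq:shadow} for some $(a,b)\in A\times B$. Every pair in $A\times B$ has an $(\epsilon+2L)$-gluing in $G$. Moreover, for $t$ large enough, all $u\in G$ satisfy
\[
|S_t^-(u)-\mu(f)|\leq3\eta\quad\text{and}\quad|S_t^+(u)-\nu(f)|\leq3\eta .
\]

Proposition~\ref{prop:rec} provides $u,u'\in G$ with $d_{[0,t]}(u,\phi_{-t}u')\leq\epsilon$, where $t$ is as large as we wish. For large $t$ this implies $|S_t^+(u)-S_t^-(u')|\leq2\eta$. Hence $|\mu(f)-\nu(f)|\leq8\eta$. Since $f$ and $\eta$ were arbitrary, $\mu=\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:square}}

The group $\Gamma$ acts properly and cocompactly on the geodesic space $\CC$, so it is finitely generated by the \v Svarc--Milnor lemma. Being linear, it has a torsion-free normal subgroup $\Gamma'$ of finite index, by Selberg's lemma \cite{Sel}. This subgroup satisfies the same hypotheses, and $Y$ is the quotient of $\tY/\Gamma'^2$ by the finite group $(\Gamma/\Gamma')^2$. By Fact~\ref{fact:ent}.\ref{ent:finite}, we may therefore assume that $\Gamma$ is torsion-free. By Lemmas~\ref{lem:upper} and \ref{lem:gen}, the entropy is finite and ergodic measures of maximal entropy exist. It remains to prove that they all coincide.

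The maps $\id\times\phi_s$ commute with the flow on $Y$, so they permute these measures. By Proposition~\ref{prop:supp}, one of them, say $\mu$, has $w_0$ in its support. Then $\mu_s=(\id\times\phi_s)_*\mu$ has $w_s$ in its support. Let $\nu$ be any ergodic measure of maximal entropy. Its support contains some $w_s$, and $w_s$ strongly joins $w_s$ to $w_s$. So $\nu=\mu_s$ by Proposition~\ref{prop:hetero}.

The set $\{s\in\R:\mu_s=\mu\}$ is a closed subgroup of $\R$. Let $\tau$ be a lag, and let $u\in\tX$ strongly join $v_0$ to $\gamma\phi_\tau v_0$. Then $(v_0,u)$ strongly joins $w_0$ to $(\id,\gamma)w_\tau$, so $\mu=\mu_\tau$ by Proposition~\ref{prop:hetero}. By Lemma~\ref{lem:lags}, the subgroup is all of $\R$. Hence $\nu=\mu$. \qed

\subsection{Mixing, and proof of Theorem~\ref{thm:main}}

The following is a variant of Ledrappier's criterion \cite[Prop.\,1.4]{Led}. Since we only want mixing, a direct argument is available.

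\begin{prop}\label{prop:mix}
Let $(\phi_t)_t$ be a continuous flow on a compact metric space $Z$. Suppose that the diagonal flow on $Z\times Z$ has finite topological entropy and exactly one measure of maximal entropy. Then $Z$ has exactly one measure of maximal entropy $m$, and $m$ is mixing.
\end{prop}

\begin{proof}
By Fact~\ref{fact:ent}.\ref{ent:prod}, the marginals of the measure of maximal entropy on $Z\times Z$ have maximal entropy. By the same fact, any measure of maximal entropy $m$ on $Z$ has a square $m\times m$ of maximal entropy. So $m$ exists and is unique.

Let $\lambda_t$ be the image of $m$ under $z\mapsto(z,\phi_tz)$. Let $\lambda$ be a weak* limit of $\lambda_{n_j}$, for some integers $n_j\to\infty$. It is flow-invariant, and both of its marginals equal $m$. Let $\PP$ be a partition of $Z$ with $m$-null boundaries. Then $(\PP\times\PP)^{(k)}=\PP^{(k)}\times\PP^{(k)}$ has $\lambda$-null boundaries. For $n\geq k$, Fact~\ref{fact:ent}.\ref{ent:cond} gives
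\[
H_{\lambda_n}\big((\PP\times\PP)^{(k)}\big)=H_m(\PP^{(k)})+H_m\big(\PP^{(k)}\,\big|\,\phi_{-n}\PP^{(k)}\big)\geq2k\,h_m(\phi_1,\PP).
\]
This inequality passes to the limit $\lambda$, so $h_\lambda\geq2h_m(\phi_1,\PP)$. Taking the supremum over $\PP$, we see that $\lambda$ has maximal entropy. Hence $\lambda=m\times m$.

Thus $\lambda_n\to m\times m$ along the integers. For $r\in[0,1]$, we have $\lambda_{n+r}=(\id\times\phi_r)_*\lambda_n$, and $\id\times\phi_r$ preserves $m\times m$. By compactness of $[0,1]$, it follows that $\lambda_t\to m\times m$ as $t\to\infty$. In other words, $\int f\cdot(f'\circ\phi_t)\,dm\to m(f)\,m(f')$ for all continuous $f,f'$. By density, this holds for all $f,f'\in L^2(m)$, so $m$ is mixing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\CC=\CC^{\core}$ is non-empty, convex and $\Gamma$-invariant. It is closed in $\Omega$, being the preimage of a compact subset of $M$. For this choice, $X=T^1M_{\core}$. The result follows from Theorem~\ref{thm:square} and Proposition~\ref{prop:mix}.
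\end{proof}

\end{document}
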